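\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{A short proof of edge-reflexivity for triangle-free cubic outerplanar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
The 3-coloring complex $B(X)$ of a graph $X$ has the color classes of the 3-colorings of $X$ as its vertices, two classes being adjacent when some coloring uses both. The graph $X$ is reflexive if the canonical map $X\to B(B(X))$ is an isomorphism. Knox, Mohar and Singer proved that a connected cubic outerplanar graph, with half-edges allowed, has a reflexive line graph exactly when it has no triangle. We give a short, self-contained proof of their theorem. It is a single induction, in which we delete a path on at most three vertices and show that every 3-coloring of the complex either ignores this path or is induced by one of its vertices.
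\end{abstract}

\section{Introduction}

Coloring complexes go back to Tutte's work on 4-colorings of planar triangulations \cite{Tutte}; see \cite{MS} for a recent account. Fisk \cite{Fisk1,Fiskbook} studied what happens when the construction is applied twice, and called a graph reflexive if it is recovered in this way. His examples include the line graphs of cubic cycles and cubic trees.

Knox, Mohar and Singer \cite{KMS} extended these examples to all connected triangle-free cubic outerplanar graphs. Their proof, the only one we know of, shows that reflexivity survives three operations: gluing two graphs along a cutedge, adding a 4-cycle, and subdividing a suitable edge. For each operation they divide the complex into clusters, find isomorphisms between the subgraphs on these clusters, and count the extensions of partial colorings. This takes sixteen claims and a lemma on unique extension.

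This paper gives a shorter proof of their result, which is stated below as Theorem~\ref{thm:main}. There are two changes. First, we never glue along a cutedge. It is enough to add one leaf at a time, and a leaf is handled by the same argument as a 4-cycle. Second, we do not count extensions. We delete a short path and ask whether a given coloring of the complex descends to the complex of the remaining graph. The obstruction is a difference of two colors. Since the three colors on a triangle always have the same sum, this difference is constant along a suitable connected graph. If it vanishes, induction applies. If not, the coloring comes from a vertex of the deleted path.

Several ingredients are taken from \cite{KMS}. Section~\ref{sec:complex} is a variant of their preliminaries. Our reductions for cycles correspond to their last two operations. The color exchange in Lemma~\ref{lem:short} and the two copies of a smaller complex in Lemma~\ref{lem:long} also occur in their Lemmas 15 and 16. We prove everything that we use, apart from standard facts about outerplanar graphs.

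\section{The coloring complex}
\label{sec:complex}

A \emph{3-coloring} of a graph $X$ is a partition of $V(X)$ into three independent sets, its \emph{color classes}. The vertices of $B(X)$ are the color classes of all 3-colorings of $X$, and two of them are adjacent if they belong to a common 3-coloring.

As in \cite{KMS}, a \emph{cubic graph} $G$ is a finite simple graph of maximum degree at most three, with \emph{half-edges} added so that each vertex is incident with exactly three edges. Half-edges belong to $E(G)$, but the \emph{degree} of a vertex is the number of its neighbors. An \emph{edge-coloring} of $G$ is a 3-coloring of the line graph $L(G)$, and its color classes are the \emph{classes} of $G$. Thus a class contains exactly one edge at each vertex. We write $B_G=B(L(G))$, and for $a\in E(G)$ we let $\phi(a)$ be the set of classes containing $a$.

If $a,b,c$ are the edges at a vertex $z$, then $\{\phi(a),\phi(b),\phi(c)\}$ is a 3-coloring of $B_G$. We say that it is \emph{induced by $z$}. In other words, a 3-coloring is induced by $z$ when the color of a class depends only on its edge at $z$. If $G$ has an edge-coloring, it follows that $\phi$ is a homomorphism $L(G)\to B(B_G)$. The graph $G$ is \emph{edge-reflexive} if it has an edge-coloring and $\phi$ is an isomorphism. It is \emph{edge-colorful} if $\phi$ is injective, that is, if any two edges are \emph{separated} by a class containing exactly one of them.

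The next three statements, except for Lemma~\ref{lem:conn}(ii), are essentially Observation 5, Lemma 6 and Corollary 8 of \cite{KMS}.

\begin{observation}\label{obs:triangle}
An edge-colorful cubic graph is triangle-free.
\end{observation}

\begin{proof}
In a triangle $xyz$, no class separates $yz$ from the edge at $x$ other than $xy$ and $xz$.
\end{proof}

\begin{lemma}\label{lem:criterion}
A cubic graph $G$ is edge-reflexive if and only if it is edge-colorful and every 3-coloring of $B_G$ is induced by a vertex.
\end{lemma}

\begin{proof}
Each vertex and each edge of $B(B_G)$ comes from a 3-coloring of $B_G$. So the two conditions make $\phi$ bijective on vertices and on edges. Conversely, if $\phi$ is an isomorphism, then $G$ is edge-colorful, and every 3-coloring of $B_G$ has the form $\{\phi(a),\phi(b),\phi(c)\}$ with $a,b,c$ pairwise adjacent. By Observation~\ref{obs:triangle}, these edges meet at a vertex.
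\end{proof}

\begin{lemma}\label{lem:conn}
Let $H$ be an edge-reflexive cubic graph.
\begin{enumerate}
\item[\rm (i)] For every edge $a$, the graph $B_H-\phi(a)$ has at most two components. It is connected if $a$ is a half-edge.
\item[\rm (ii)] Any two nonadjacent edges $a,b$ lie in a common class.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The graph $B_H-\phi(a)$ is bipartite, because $\phi(a)$ is a color class of $B_H$. If it has $t$ components, then $2^{t-1}$ different 3-colorings of $B_H$ have $\phi(a)$ as a color class. Each is induced by a vertex, which is an end of $a$ since $\phi$ is injective. Hence $2^{t-1}$ is at most the number of ends of $a$.

(ii) Otherwise $\phi(a)$, $\phi(b)$ and the set of all remaining classes form a 3-coloring of $B_H$. The vertex inducing it is incident with both $a$ and $b$, a contradiction.
\end{proof}

From now on we regard a 3-coloring of $B_G$ as a map $\chi$ with values in $\{0,1,3\}$. We use two properties of this choice. The values of $\chi$ on the classes of an edge-coloring always have the same sum, and a nonzero difference $\alpha-\beta$ of two colors determines both $\alpha$ and $\beta$.

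\section{Outerplanar graphs}

\subsection{Overview}

\begin{theorem}[Knox, Mohar and Singer \cite{KMS}]\label{thm:main}
A connected cubic outerplanar graph is edge-reflexive if and only if it is triangle-free.
\end{theorem}

We will build the triangle-free graphs from a single vertex by three operations. Let $H$ be a cubic graph with half-edges $f_1$ and $f_2$, incident with $x$ and $y$, respectively. Each operation attaches new vertices to the free ends of $f_1$ and $f_2$. These edges keep their names, and the edges outside $E(H)$ are called \emph{new}.

\begin{enumerate}
\item Suppose that $f_1=f_2$. The graph $H_1$ is obtained by attaching $f_1$ to a new vertex $u$ with half-edges $e$ and $h_u$.
\item Suppose that $x\ne y$. The graph $H_2$ is obtained by adding a new edge $e=uv$ with half-edges $h_u,h_v$ at its ends, and attaching $f_1$ to $u$ and $f_2$ to $v$.
\item Suppose that $x\ne y$. The graph $H_3$ is obtained by adding a new path $uvw$ with edges $e_1=uv$, $e_2=vw$ and half-edges $h_u,h_v,h_w$, and attaching $f_1$ to $u$ and $f_2$ to $w$.
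\end{enumerate}

Let $G$ be one of these graphs, and assume that $H$ is edge-reflexive. Among the classes of $H$, the letter $P$ always denotes one containing both $f_1$ and $f_2$, the letter $A_i$ one containing $f_i$ but not the other, and $N,N'$ ones containing neither. So an edge-coloring of $H$ is either of \emph{type I}, $\{P,N,N'\}$, or of \emph{type II}, $\{A_1,A_2,N\}$. Type I occurs by Lemma~\ref{lem:conn}(ii), or trivially if $f_1=f_2$. Type II occurs if $f_1\ne f_2$, since $H$ is edge-colorful. Let $\Gamma$ be the subgraph of $B_H$ formed by the edges $NN'$ of the type I edge-colorings, together with their ends.

A class of $G$ contains $h_u$ exactly when it contains neither of the other two edges at $u$, and likewise for $h_v$ and $h_w$. \emph{We therefore omit $h_u,h_v,h_w$ when writing classes of $G$}, and we write $M+e$ for $M\cup\{e\}$. The edge-colorings of $G$ are the following extensions of those of $H$:
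\begin{align}
&\text{type I to $H_1$ or $H_2$:} && \{P,\,N+e,\,N'\},\quad \{P,\,N,\,N'+e\}; \label{eq:1}\\
&\text{type II to $H_2$:} && \{A_1,\,A_2,\,N+e\}; \label{eq:2}\\
&\text{type I to $H_3$:} && \{P,\,N+e_1,\,N'+e_2\},\quad \{P,\,N+e_2,\,N'+e_1\}; \label{eq:3}\\
&\text{type II to $H_3$:} && \{A_1+e_2,\,A_2,\,N+e_1\},\quad \{A_1+e_2,\,A_2+e_1,\,N\}, \notag\\
& && \{A_1,\,A_2+e_1,\,N+e_2\}. \label{eq:4}
\end{align}

In particular, every edge-coloring of $H$ extends to $G$, so any two edges of $H$ are separated in $G$. The same fact gives the following.

\begin{observation}\label{obs:descend}
If $\chi$ is a 3-coloring of $B_G$ and $\chi(M)$ depends only on $M\cap E(H)$, then $\chi$ is induced by a vertex of $H$.
\end{observation}

\begin{proof}
The map $M\cap E(H)\mapsto\chi(M)$ is a 3-coloring of $B_H$, so Lemma~\ref{lem:criterion} applies to it.
\end{proof}

\subsection{Leaves and 4-cycles}

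\begin{lemma}\label{lem:short}
If $H$ is edge-reflexive, then so is $H_1$, and so is $H_2$ when $x$ and $y$ are adjacent.
\end{lemma}

\begin{proof}
Let $G$ be $H_1$ or $H_2$, and in the latter case let $d=xy$. For $N\in V(\Gamma)$, the classes $N$ and $N+e$ of $G$ agree on $E(H)$ and differ on every new edge. So any new edge is separated from any edge of $H$ by one of them. The only nonadjacent new edges are $h_u$ and $h_v$ in $H_2$, and $A_1$ separates these. Thus $G$ is edge-colorful.

\medskip
\noindent\underline{Claim:} The graph $\Gamma$ is connected.

\medskip
\noindent\underline{Proof:} If $G=H_1$, then $\Gamma=B_H-\phi(f_1)$ and Lemma~\ref{lem:conn}(i) applies. Let $G=H_2$, and write each type I edge-coloring as $\{P,N,N'\}$ with $d\in N$. Exchanging the two colors on the path $f_1,d,f_2$ is an involution on these edge-colorings. It keeps $N'$, and the new class containing $f_1$ and $f_2$ is $N^\circ=N-d+f_1+f_2$. Hence renaming each $N$ as $N^\circ$ turns $\Gamma$ into the graph formed by the edges $PN'$. The remaining edges of $B_H-\phi(d)$ are the edges $A_1A_2$ of the type II edge-colorings. There is at least one of these, and they share no vertex with the edges $PN'$. Since $B_H-\phi(d)$ has at most two components, the claim follows.

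\medskip
Let $\chi$ be a 3-coloring of $B_G$. The two edge-colorings in \eqref{eq:1} share the class $P$, so
\[
\chi(N+e)-\chi(N)=\chi(N'+e)-\chi(N')
\]
for every edge $NN'$ of $\Gamma$. By the claim, this difference is constant on $V(\Gamma)$. If it is zero, Observation~\ref{obs:descend} applies. Otherwise the three colors can be named $\alpha,\beta,\gamma$ so that
\begin{equation}\label{eq:5}
\chi(N+e)=\alpha,\qquad \chi(N)=\beta,\qquad \chi(P)=\gamma
\end{equation}
for all $N\in V(\Gamma)$ and all $P$. If $G=H_1$, this says that $\chi$ is induced by $u$.

Let $G=H_2$. Every edge-coloring of $H$ has an extension in which $e$ joins the class of $d$. So we get a 3-coloring $\psi$ of $B_H$ by setting $\psi(M)=\chi(M+e)$ if $d\in M$, and $\psi(M)=\chi(M)$ otherwise. It is induced by a vertex $z$. If $d\in N\in V(\Gamma)$, then $\psi(N)=\alpha$ and $\psi(N^\circ)=\gamma$ by \eqref{eq:5}. These two classes differ only at $x$ and $y$, so by symmetry we may assume that $z=x$. Then $\psi$ equals $\alpha$ on $\phi(d)$ and $\gamma$ on $\phi(f_1)$. In a type II edge-coloring we have $d\in N$ and $f_1\in A_1$, and therefore
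\[
\chi(N+e)=\alpha,\qquad \chi(A_2)=\beta,\qquad \chi(A_1)=\gamma .
\]
Together with \eqref{eq:5}, this shows that the classes containing $e$, $h_u$ and $f_1$ have colors $\alpha$, $\beta$ and $\gamma$, respectively. So $\chi$ is induced by $u$, and Lemma~\ref{lem:criterion} completes the proof.
\end{proof}

\subsection{Longer cycles}

\begin{lemma}\label{lem:long}
If $H$ and $H_2$ are edge-reflexive, then so is $H_3$.
\end{lemma}

\begin{proof}
Let $G=H_3$. For $N$ in a type II edge-coloring, the classes $N$, $N+e_1$ and $N+e_2$ of $G$ agree on $E(H)$, and their sets of new edges are $\{h_u,h_v,h_w\}$, $\{e_1,h_w\}$ and $\{h_u,e_2\}$. Each new edge lies in some but not all of these sets, and no two lie in exactly the same ones. Thus $G$ is edge-colorful. Let $\chi$ be a 3-coloring of $B_G$. By Lemma~\ref{lem:criterion}, it remains to show that $\chi$ is induced by a vertex.

\medskip
\noindent\emph{Case 1: $\chi(N+e_1)=\chi(N+e_2)$ for every $N\in V(\Gamma)$.}

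Whenever $M$ is the class $A_2$ or the class $N$ of a type II edge-coloring, put
\[
\delta(M)=\chi(M+e_1)-\chi(M).
\]
The first two edge-colorings in \eqref{eq:4} share a class, so $\delta(A_2)=\delta(N)$. If moreover $N\in V(\Gamma)$, then \eqref{eq:4} shows that $A_2$ and $A_2+e_1$ both avoid the two distinct colors $\chi(A_1+e_2)$ and $\chi(N+e_1)=\chi(N+e_2)$. In that case $\delta(A_2)=\delta(N)=0$.

The graph $B_H-\phi(f_1)$ is connected by Lemma~\ref{lem:conn}(i). It consists of the nonempty graph $\Gamma$ and the edges $A_2N$ of the type II edge-colorings. So from every $M$ as above we can reach $V(\Gamma)$ along edges $A_2N$, and hence $\delta(M)=0$. By symmetry, $\chi(M+e_2)=\chi(M)$ whenever $M$ is the class $A_1$ or the class $N$ of a type II edge-coloring. These equalities and the assumption of this case say that the color of a class depends only on its restriction to $E(H)$. Observation~\ref{obs:descend} applies.

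\medskip
\noindent\emph{Case 2: $\chi(N_0+e_1)\ne\chi(N_0+e_2)$ for some $N_0\in V(\Gamma)$.}

Map the classes of $H_2$ to classes of $G$ by
\[
P\mapsto P,\quad N+e\mapsto N+e_1,\quad N\mapsto N+e_2,\quad A_1\mapsto A_1+e_2,\quad A_2\mapsto A_2 .
\]
This sends \eqref{eq:1} to \eqref{eq:3}, and \eqref{eq:2} to the first edge-coloring in \eqref{eq:4}. Composing with $\chi$ therefore gives a 3-coloring of $B_{H_2}$. It distinguishes $N_0+e$ from $N_0$, so the vertex inducing it is one of the two new vertices of $H_2$. Consequently $\chi(P)$, $\chi(N+e_1)$ and $\chi(A_1+e_2)$ do not depend on the choice of $P$, $N$ and $A_1$. By symmetry, $\chi(N+e_2)$ and $\chi(A_2+e_1)$ are constants too. These five constants determine $\chi$, since they color at least two classes of each edge-coloring in \eqref{eq:3} and \eqref{eq:4}.

By \eqref{eq:3}, the colors $\gamma=\chi(P)$, $\alpha_1=\chi(N+e_1)$ and $\alpha_2=\chi(N+e_2)$ are distinct. By \eqref{eq:4}, the colors $\chi(A_1+e_2)$ and $\chi(A_2+e_1)$ differ from each other, the first is not $\alpha_1$, and the second is not $\alpha_2$. So this pair of colors is
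\[
(\gamma,\alpha_1),\qquad (\alpha_2,\alpha_1)\qquad\text{or}\qquad(\alpha_2,\gamma).
\]
These are the values taken by the 3-colorings induced by $u$, $v$ and $w$, respectively. Hence $\chi$ is one of those three.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Observation~\ref{obs:triangle} gives one direction. For the other, let $G$ be connected, cubic, outerplanar and triangle-free. We use induction on $|V(G)|$. If $G$ has one vertex, then $L(G)$, $B_G$ and $B(B_G)$ are triangles and $\phi$ is an isomorphism. If $G$ has a vertex of degree one, then $G=H_1$ for a smaller graph $H$ of the same kind, and Lemma~\ref{lem:short} applies.

Otherwise, an endblock of $G$ is 2-connected, so it consists of a Hamilton cycle with noncrossing chords. Let $r$ be the cutvertex of $G$ in this block, or any vertex if there is no cutvertex. If there are no chords, let $C$ be the Hamilton cycle. If there are chords, take a shortest arc of the Hamilton cycle that joins the ends of a chord and does not have $r$ as an inner vertex, and let $C$ be this arc together with its chord. No inner vertex of the arc meets a chord, as that would give a shorter arc. In both cases, all vertices of $C$ except possibly two consecutive ones have degree two in $G$.

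If $C$ has length four, delete two adjacent vertices of degree two from it. If $C$ is longer, delete three consecutive ones. Keep the two edges leading to the deleted path as half-edges $f_1,f_2$. The resulting graph $H$ is connected, so it is edge-reflexive by induction. In the first case $G=H_2$ with $x$ and $y$ adjacent, and Lemma~\ref{lem:short} applies. In the second case $x\ne y$ and $G=H_3$. Apart from half-edges, $H_2$ is a contraction of $G$, so it is connected and outerplanar, and it is triangle-free because $x\ne y$. Thus $H_2$ is also edge-reflexive by induction, and Lemma~\ref{lem:long} applies.
\end{proof}

\section{Problems}

Lemmas~\ref{lem:short} and~\ref{lem:long} do not use planarity. They leave one case of the three operations untreated.

\begin{question}
Let $H$ be edge-reflexive, and let $x$ and $y$ be distinct and nonadjacent. When is $H_2$ edge-reflexive?
\end{question}

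Some condition is needed. If $x$ and $y$ are opposite vertices of a cubic 6-cycle, then $H_2$ is the theta graph $T_{3,3,3}$, which is not edge-reflexive according to a computation reported in \cite{KMS}. An answer could help with the question from \cite{KMS} of whether all fusenes are edge-reflexive, which we do not settle here.

\end{document}
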